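\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{{\bf The OSSS inequality for fractional query algorithms.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inequality of O'Donnell, Saks, Schramm and Servedio bounds the
variance of a Boolean function by the sum of its influences, each
weighted by the probability that a decision tree reads the corresponding
bit. Gross asked whether it remains true for fractional query algorithms,
which learn the bits gradually and pay $x^2$ for moving the conditional
mean of a bit from $0$ to $x$. We show that it does not, whatever
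constant factor is allowed. For algorithms which work on one bit at a
time, we find a necessary and sufficient condition on the cost function
for the inequality to hold. For quadratic cost and steps of size $h$,
the best constant is exactly $1/h$. With no restriction on the steps, the
best constant for functions of $n$ bits with variance at least $1/2$ lies
between multiples of $\log n/\log\log n$ and $\log n$.
\end{abstract}

\section{Introduction.}\label{intro}
Let $f:\{-1,1\}^n\to\{-1,1\}$ be a function of $n$ independent fair bits.
Write $V(f)$ for its variance, and $I_i(f)$ for the {\em influence} of the
$i$th bit, the probability that flipping this bit changes $f$. For
$x\in[-1,1]^n$ let $\mu_x$ be the product measure on $\{-1,1\}^n$ with mean
$x$. Every $g:\{-1,1\}^n\to\R$ will be identified with its multilinear
extension $g(x)\equiv\int g\,d\mu_x$.

By a {\em query process} we mean a continuous martingale
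$(X_t)_{t\geq0}$ in $[-1,1]^n$, started at zero, whose coordinates satisfy
\[
   \langle X^i,X^j\rangle=0\qquad(i\neq j).
\]
One thinks of $X^i_t$ as the conditional mean of the $i$th bit, given what
has been learned by time $t$. By It\^o's formula, $g(X_t)$ is a martingale
for every multilinear $g$. When a process appears in a formula with no time
subscript, its terminal value is meant. We say that the process
{\em determines} $f$ if $|f(X)|=1$ almost surely, which is to say that $f$
is constant on the support of $\mu_X$. A discrete-time martingale which at
each step selects one coordinate and then moves it has the same terminal
law as some query process, by Skorokhod embedding of each step in turn. We
shall therefore count such martingales as query processes too.

A (randomized) decision tree is the case in which each coordinate is either
left at $0$ or taken straight to $\pm1$. The {\em revealment}
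\[
   \delta_i\equiv E\bigl[(X^i)^2\bigr]
\]
is then the probability that bit $i$ is read, and the inequality of
O'Donnell, Saks, Schramm \& Servedio \cite{OSSS} says that if the tree
determines $f$, then
\begin{equation}
   V(f)\leq\sum_{i=1}^n\delta_i\,I_i(f).
\label{osss}
\end{equation}
Does \eqref{osss} hold, at least up to a constant, for {\em every} query
process which determines $f$? And if it does not, what must be charged for
partial knowledge of a bit in order to restore it?

The first question is due to Gross \cite[Section 1.3, Question 2]{G}, who
introduced these martingales under the name of fractional query algorithms.
His {\em axis-aligned} algorithms are those which move one coordinate at a
time by steps $\pm h$, where $h=2^{-k}$. Related models of partial queries
are studied in \cite{JWW}, \cite{BB} and \cite{KS}. There are two reasons
for wanting an answer. One is that \eqref{osss} has become a basic tool, in
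complexity theory and in the study of phase transitions \cite{DRT}. The
other is that its companion, the revealment theorem of Schramm \& Steif
\cite{SS}, does extend to fractional algorithms with no loss at all
\cite{G}. For \eqref{osss} itself, Gross proves a version with the
right-hand side multiplied by the degree of $f$, which can be as large as
$n$. He remarks that an analogue of \eqref{osss} holds if one pays for the
total variation of $X^i$, but this is infinite for Brownian paths. He also
finds that the OR of many bits can be determined at asymptotically half the
cost of the best decision tree. Since \eqref{osss} is an equality for that
tree, his example already shows that a constant of at least $2$ would be
needed.

We shall see that no constant is enough. Theorem \ref{thm1} in Section
\ref{main} identifies all the functions $c$ for which \eqref{osss} holds
with $E\,c(X^i)$ in place of $\delta_i$; the least even one is $c(x)=|x|$.
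The necessity of our condition is proved in Section \ref{nec} by a recursive
construction. Its sufficiency is proved in Section \ref{suff} by coupling and
Tanaka's formula. In Section \ref{quad} we return to quadratic cost. There
we find the exact constant for each step size, and show that for arbitrary
query processes the degree in Gross's bound can be replaced by a logarithm,
though not by much less.

\section{The main result.}\label{main}
A {\em cost function} is a Borel function $c:[-1,1]\to[0,\infty]$ such that
$c(0)=0$ and $c^*\equiv\max\{c(-1),c(1)\}<\infty$. The value $\infty$ serves
to forbid certain terminal positions, and we agree that $\infty\cdot0=0$. If
$X$ determines the non-constant function $f$, we set
\[
   S(f,X)\equiv\sum_{i=1}^n E\bigl[c(X^i)\bigr]\,I_i(f),
   \qquad
   r(f,X)\equiv\frac{S(f,X)}{V(f)}.
\]

\begin{definition}
The cost function $c$ is called {\em admissible} if $r(f,X)\geq1$ for every
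$n$, every non-constant $f:\{-1,1\}^n\to\{-1,1\}$, and every query process
$X$ which determines $f$.
\end{definition}

Admissibility will turn out to depend only on the numbers
\begin{equation}
   \rho(u,v)\equiv\frac12\left\{\frac{c(v)}{v}+\frac{c(-u)}{u}\right\},
   \qquad u,v\in(0,1].
\label{rhodef}
\end{equation}

\subsection{Necessity.}\label{nec}
Fix $u,v\in(0,1]$ for which $\rho\equiv\rho(u,v)$ is finite. We shall use two
kinds of move. To {\em probe} a coordinate is to run it from $0$ until it
hits $-u$ or $v$. By the Optional Sampling Theorem it ends at $v$ with
probability $\alpha\equiv u/(u+v)$, and the expected value of $c$ at its
endpoint is
\begin{equation}
   \alpha\,c(v)+(1-\alpha)\,c(-u)=2\alpha v\rho.
\label{probe}
\end{equation}
To {\em read} a coordinate is to run it from wherever it is until it hits
$\pm1$. If it starts at $v$, it ends at $+1$ with probability $(1+v)/2$.

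The construction exploits the same freedom as Gross's algorithm for OR:
when any one of many clauses would settle the value of the function, we may
probe them and work on the promising ones first. The gain from doing this
once is small. The next result shows that it can be obtained again and
again.

\begin{proposition}\label{prop1}
Let $0<q\leq2^{-6}$, and define $\theta$ by
\begin{equation}
   1+\theta=(1+q)\bigl(1+2\alpha^{-1}q^{\alpha/4}\bigr).
\label{thetadef}
\end{equation}
Suppose that $X$ determines a function $f$ of $n$ bits, and that
$q/2\leq P(f=1)\leq q$. Then there is a function $f'$ of at most $n/q^2$
bits, with $q/2\leq P(f'=1)\leq q$, and a query process $X'$ which determines
$f'$, such that
\begin{equation}
   r(f',X')\leq\frac{1+\theta}{1+v}\,
   \bigl\{\,r(f,X)+v\rho+qc^*\,\bigr\}.
\label{step}
\end{equation}
The process $X'$ is made up of probes, reads and independent copies of $X$.
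\end{proposition}

\medskip\noindent
{\sc Proof.} Write $p=P(f=1)$, $a=p/2$ and $r=r(f,X)$, so that
$S(f,X)=4p(1-p)r$. Let $m$ be the least integer for which $(1-a)^m\leq q$.
Take copies $f_1,\ldots,f_m$ of $f$ on disjoint sets of bits, and $m$ further
bits $z_1,\ldots,z_m$. Call the index $j$ a {\em success} if $f_j=z_j=1$, and
let $f'=1$ if there is no success, $f'=-1$ otherwise. Then
\[
   p'\equiv P(f'=1)=(1-a)^m\in[\,(1-a)q,\;q\,]\subseteq[\,q/2,\;q\,].
\]
Since $a\geq q/4$, we have $m\leq1+4q^{-1}\log(1/q)\leq\half q^{-2}$. The
number of bits is therefore $m(n+1)\leq n/q^2$.

To {\em test} the index $j$, we run a fresh copy of $X$ on the bits of $f_j$,
and if this shows that $f_j=1$ we read $z_j$. This settles whether $j$ is a
success. The process $X'$ makes two passes through $j=1,\ldots,m$, and stops
as soon as a test finds a success:
\begin{itemize}
\item[(i)] in the first pass it probes $z_j$, and tests $j$ if the probe
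ends at $v$;
\item[(ii)] in the second pass it tests the indices not yet tested.
\end{itemize}
When it has finished, $f'$ is determined.

Let $N_1$ and $N_2$ be the expected numbers of tests in the two passes. The
expected number of probes is $N_1/\alpha$, and the expected number of the
$z_j$ which get read is $p(N_1+N_2)$. Each test in the first pass finds a
success with conditional probability $a(1+v)$. So if $\phi$ is the
probability that the first pass finds none, then
\begin{equation}
   1-\phi=a(1+v)N_1,\qquad
   \phi=\{1-\alpha a(1+v)\}^m\leq e^{-\alpha am},\qquad
   N_2\leq m\phi.
\label{counts}
\end{equation}
Now $y/(e^y-1)\leq e^{-y/2}$ for $y>0$, and $e^{-2am}\leq(1-a)^m\leq q$.
Hence
\begin{equation}
   \frac{N_2}{N_1}\leq\frac{2am}{e^{\alpha am}-1}
   \leq\frac{2}{\alpha}\,e^{-\alpha am/2}
   \leq\frac{2}{\alpha}\,q^{\alpha/4}.
\label{N2}
\end{equation}

The influence on $f'$ of the $i$th bit of $f_j$ is
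$\half(1-a)^{m-1}I_i(f)$. Whether $j$ gets tested is independent of the copy
of $X$ which would be used to test it, and the bits of an untested copy cost
nothing. The bits of $f_1,\ldots,f_m$ therefore contribute
\[
   \half(1-a)^{m-1}(N_1+N_2)\,S(f,X)\leq2p(1-a)^{m-1}(N_1+N_2)\,r
\]
to $S(f',X')$. Each $z_j$ has influence $p(1-a)^{m-1}$. It finishes at $0$,
at the endpoint of its probe, or at $\pm1$ after being read. By
\eqref{probe}, the total expected cost of the $z_j$ is thus at most
$2v\rho N_1+c^*p(N_1+N_2)$. Adding the two contributions, we get
\begin{equation}
   S(f',X')\leq2p(1-a)^{m-1}(N_1+N_2)\,\{\,r+v\rho+ac^*\,\}.
\label{Sbound}
\end{equation}
On the other hand $1-p'\geq1-\phi$, so that by \eqref{counts}
\begin{equation}
   V(f')=4p'(1-p')\geq2p(1-a)^m(1+v)N_1.
\label{Vbound}
\end{equation}
Dividing \eqref{Sbound} by \eqref{Vbound}, and using \eqref{N2} together with
$a\leq q$ and $(1-a)^{-1}\leq1+q$, we arrive at \eqref{step}.

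\hfill$\square$

\begin{proposition}\label{prop2}
Let $u,v\in(0,1]$ and $\varepsilon>0$. There is a function $f$ with
$V(f)\geq1-\varepsilon$, determined by a process $X$ made up of finitely many
probes and reads, for which $r(f,X)\leq\rho(u,v)+\varepsilon$. In particular,
an admissible cost function must satisfy
\begin{equation}
   \frac{c(v)}{v}+\frac{c(-u)}{u}\geq2\qquad\hbox{for all $u,v\in(0,1]$.}
\label{cond}
\end{equation}
\end{proposition}

\medskip\noindent
{\sc Proof.} We may assume that $\rho$ is finite. Take $q=2^{-l}$, with
$l\geq6$ so large that $\theta<v$. We begin with the AND of $l$ bits, reading
them in order until a $-1$ appears. Here $P(f=1)=q$, every influence is $2q$,
and the expected number of reads is $2(1-q)$, so that
\begin{equation}
   r=\half\{c(1)+c(-1)\}.
\label{start}
\end{equation}
Now apply Proposition \ref{prop1} repeatedly. The right-hand side of
\eqref{step} is an increasing affine contraction in $r$, so the upper limit
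of the ratios obtained is at most its fixed point
\[
   \frac{(1+\theta)(v\rho+qc^*)}{v-\theta}.
\]
As $q\downarrow0$ we have $\theta\downarrow0$, and the fixed point tends to
$\rho$.

The functions produced in this way have $p\equiv P(f=1)\in[q/2,q]$, and it
remains to make the variance large. Let $m$ be least such that
$(1-p)^m\leq\half$, and note that $m\leq q^{-2}$. Let $F$ be the OR of $m$
disjoint copies of $f$, and determine the copies in order until one of them
equals $1$. Then $V(F)\geq1-q^2$. The expected number of copies examined is
$\{1-(1-p)^m\}/p$, and each influence is multiplied by $(1-p)^{m-1}$. The new
value of $S$ is therefore
\[
   \frac{1-(1-p)^m}{p}\;(1-p)^{m-1}\cdot4p(1-p)\,r(f,X)=V(F)\,r(f,X),
\]
and the ratio is unchanged.

\hfill$\square$

\medskip\noindent
{\sc Remarks.} (i) If $u$, $v$ and $1$ are multiples of $h$, then probes and
reads can be carried out by a simple random walk with steps $\pm h$. The
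examples are then axis-aligned algorithms in the sense of \cite{G}.

\medskip\noindent
(ii) All the functions constructed are read-once formulae in AND, OR and NOT.
Changing the signs of some of the bits makes them monotone, and this does not
affect $r$ when $c$ is even.

\subsection{Sufficiency.}\label{suff}
The examples above use query processes of a very special form. Nevertheless,
no other process imposes any further condition on $c$.

\begin{theorem}\label{thm1}
A cost function is admissible if and only if it satisfies \eqref{cond}. In
particular, every query process which determines $f$ satisfies
\begin{equation}
   V(f)\leq\sum_{i=1}^nE|X^i|\;I_i(f).
\label{L1}
\end{equation}
\end{theorem}

In \cite{OSSS}, the inequality \eqref{osss} is proved by resampling each bit
at the moment it is read, so as to keep alongside the true input a second
input which is independent of everything seen so far. We do the same thing
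continuously, holding the two inputs in a maximal coupling. For use in
Section \ref{quad}, we allow the second input to be partly revealed as well.

Write $\partial_if=\half\{f(x_i=1)-f(x_i=-1)\}$, and let $J_i$ be the
multilinear extension of $|\partial_if|$. Thus $J_i$ does not involve $x_i$,
takes the values $0$ and $1$ on $\{-1,1\}^n$, and has $J_i(0)=I_i(f)$.

\begin{proposition}\label{prop3}
Let $X$ and $Y$ be query processes in the same filtration, with
$\langle X^i,Y^j\rangle=0$ for $i\neq j$. If $X$ determines $f$, then
\begin{equation}
   1-E\bigl[f(X)f(Y)\bigr]\leq
   \sum_{i=1}^nE\bigl[\,|X^i-Y^i|\;J_i(Y)\,\bigr].
\label{couple}
\end{equation}
\end{proposition}

\medskip\noindent
{\sc Proof.} By Tanaka's formula,
\[
   D^i_t\equiv|X^i_t-Y^i_t|=M^i_t+L^i_t,
\]
where $M^i=\int{\rm sgn}(X^i-Y^i)\,d(X^i-Y^i)$, and $L^i$ is continuous,
increasing and null at zero. For $s,s'\in\{-1,1\}$ put
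\[
   \pi^i_t(s,s')\equiv\tfrac14\bigl\{\,1+sX^i_t+s'Y^i_t+ss'(1-D^i_t)\,\bigr\}.
\]
The four values of $\pi^i_t$ are
\[
   \half(1+X^i_t\wedge Y^i_t),\quad\half(X^i_t-Y^i_t)^+,\quad
   \half(Y^i_t-X^i_t)^+,\quad\half(1-X^i_t\vee Y^i_t).
\]
So $\pi^i_t$ is a probability measure, and its marginals have means $X^i_t$
and $Y^i_t$. Now consider
\[
   \Phi_t\equiv\sum_{x,y\in\{-1,1\}^n}f(x)f(y)\prod_{i=1}^n\pi^i_t(x_i,y_i).
\]
At time $0$ the product measure here is carried by the diagonal, so
$\Phi_0=1$. At time $\infty$ we have $f(x)=f(X)$ for every $x$ which carries
any mass, so $\Phi_\infty=f(X)f(Y)$.

The factors $\pi^i$ and $\pi^j$ have zero covariation when $i\neq j$, so the
product rule for $\Phi$ has no second-order terms. The finite-variation part
of $\pi^i(x_i,y_i)$ is $-\frac14x_iy_iL^i$, and
\[
   \sum_{x_i,y_i}\tfrac14x_iy_i\,f(x)f(y)=\partial_if(x)\,\partial_if(y).
\]
The remaining terms are integrals of bounded processes against
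$L^2$-bounded martingales, and have mean zero. It follows that
\begin{equation}
   1-E\bigl[f(X)f(Y)\bigr]=\sum_{i=1}^nE\int_0^\infty\kappa^i_t\;dL^i_t,
\label{ident}
\end{equation}
where
\[
   \kappa^i_t\equiv\sum\partial_if(x)\,\partial_if(y)
   \prod_{j\neq i}\pi^j_t(x_j,y_j),
\]
the sum being over the coordinates other than the $i$th. Since
$|\partial_if(x)|\leq1$, summing out $x$ gives $\kappa^i_t\leq J_i(Y_t)$.

Lastly, $J_i(Y_t)$ is a bounded martingale. It has zero covariation with
$D^i$, because $J_i$ does not involve the $i$th coordinate. Integration by
parts therefore yields
\[
   E\int_0^\infty J_i(Y_t)\;dL^i_t=E\bigl[D^i\,J_i(Y)\bigr],
\]
and \eqref{couple} follows from \eqref{ident}.

\hfill$\square$

\medskip\noindent
{\sc Proof of Theorem \ref{thm1}.} One direction is Proposition \ref{prop2}.
For the other, take $Y\equiv0$ in \eqref{couple}. The left-hand side becomes
$1-f(0)^2=V(f)$, and we have \eqref{L1}. Now suppose that $c$ satisfies
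\eqref{cond}, and set
\[
   c_+=\inf_{0<v\leq1}\frac{c(v)}{v},\qquad
   c_-=\inf_{0<u\leq1}\frac{c(-u)}{u}.
\]
Then $c_++c_-\geq2$, and $c(x)\geq c_+x^++c_-x^-$ for all $x$. Since $X^i$ has
mean zero, its positive and negative parts both have mean $\half E|X^i|$.
Hence $E\,c(X^i)\geq E|X^i|$, and $c$ is admissible by \eqref{L1}.

\hfill$\square$

\medskip\noindent
{\sc Remarks.} (i) The proof of Proposition \ref{prop3} is unchanged if $X$ and
$Y$ start from a common point $x_0$ other than zero. Taking $Y\equiv x_0$, we
find that the variance of $f$ under $\mu_{x_0}$ is at most
$\sum_iE|X^i-x^i_0|\,J_i(x_0)$. For decision trees this is the form of
\eqref{osss} for biased bits.

\medskip\noindent
(ii) K\"ohler-Schindler \& Steif \cite[Section 7]{KS} consider algorithms
which may pay $\kappa$ for an answer about a bit which is correct with
probability $p\in(\half,1)$, and then a further $1-\kappa$ for the bit
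itself. This corresponds to $c(\pm(2p-1))=\kappa$, $c(\pm1)=1$, and $c=\infty$
at all other non-zero points. By Theorem \ref{thm1}, and the form of the
examples in Proposition \ref{prop2}, the OSSS inequality holds in that model
exactly when $\kappa\geq2p-1$.

\section{Quadratic cost.}\label{quad}
No multiple of $x^2$ satisfies \eqref{cond}, so \eqref{osss} fails for query
processes by an unbounded factor. We now ask how large the factor is.
Throughout this section we write
\[
   V\equiv V(f)>0,\qquad S\equiv\sum_i\delta_iI_i(f),\qquad
   C\equiv\sum_i\delta_i,
\]
so that $C\leq n$ is the total cost of the algorithm. In terms of the step
size there is an exact answer.

\begin{theorem}\label{thm2}
Let $h=2^{-k}$. The least constant $K$ such that $V\leq KS$ whenever $f$ is
determined by an axis-aligned algorithm with steps $\pm h$ is $K=1/h$. The
answer is the same if $f$ is required to be a monotone read-once formula with
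$V\geq\half$.
\end{theorem}

\medskip\noindent
{\sc Proof.} On $h\Z$ we have $|x|\leq x^2/h$, so $V\leq S/h$ by \eqref{L1}.
For $c(x)=x^2$ we have $\rho(h,h)=h$, and so Proposition \ref{prop2} and the
remarks which follow it show that no smaller constant will do.

\hfill$\square$

\medskip
Although $1/h$ is unbounded, very small steps are of use only for very large
functions. The next result makes this precise.

\begin{theorem}\label{thm3}
{\rm(i)} Every query process which determines $f$ satisfies
\begin{equation}
   V\leq6\,\bigl\{2+\log(C/V)\bigr\}\,S.
\label{upper}
\end{equation}
{\rm(ii)} There is a constant $\beta>0$ such that for all large $n$ there is a
monotone function of $n$ bits with $V\geq\half$, determined by an axis-aligned
algorithm, for which
\begin{equation}
   V\geq\beta\,\frac{\log n}{\log\log n}\;S.
\label{lower}
\end{equation}
\end{theorem}

For the first part we need two facts about a multilinear function $g$ and a
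uniformly distributed $W\in\{-1,1\}^n$; see \cite{OD}. Let $0<\gamma<1$. The
first fact, immediate from the Fourier expansion, is that the variance of
$g(\gamma W)$ is at most $\gamma^2$ times that of $g(W)$. The second is a case
of Bonami's hypercontractive inequality \cite{Bo}:
\begin{equation}
   \|g(\gamma W)\|_{1+1/\gamma}\leq\|g(W)\|_{1+\gamma}.
\label{bonami}
\end{equation}
Like Kahn, Kalai \& Linial \cite{KKL}, we shall combine \eqref{bonami} with the
observation that $|\partial_if|$ is an indicator function.

\medskip\noindent
{\sc Proof.} (i) Given $X$, draw $\xi$ from $\mu_X$. Every non-constant
multilinear monomial in $X$ has mean zero, so $\xi$ is uniformly distributed.
If $|X^i|<1$, then flipping the $i$th bit of $\xi$ does not take us out of the
support of $\mu_X$, and so does not change $f$. Thus
\begin{equation}
   I_i(f)\leq P(|X^i|=1)\leq\delta_i.
\label{Idelta}
\end{equation}
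Since $V\leq\sum_iI_i(f)$ by \eqref{L1}, it follows that $C\geq V$. Put
\[
   \ell\equiv2+\log(C/V)\geq2,\qquad\gamma\equiv\frac1{2\ell}\leq\frac14.
\]

We apply Proposition \ref{prop3}, taking for $Y^i$ the martingale $X^i$ stopped
when it first hits $\pm\gamma$. The difference $D^i=|X^i-Y^i|$ vanishes unless
$|Y^i|=\gamma$, and $X^i-Y^i$ is orthogonal to $Y^i$. Therefore
\begin{equation}
   E\,D^i=\frac1\gamma\,E\bigl[\,|Y^i|\,D^i\,\bigr]
   \leq\frac1{2\gamma}\,E\bigl[(Y^i)^2+(D^i)^2\bigr]
   =\frac{\delta_i}{2\gamma}.
\label{ED}
\end{equation}
Next, given $X$ and $Y$, draw $W$ from $\mu_{Y/\gamma}$. As before, $W$ is
uniformly distributed, and
\begin{equation}
   g(Y)=E\bigl[\,g(\gamma W)\,\big|\,X,Y\,\bigr]
\label{dom}
\end{equation}
for every multilinear $g$. In particular, $f(Y)$ has variance at most
$\gamma^2V$. Since $f(X)$ has variance $V$, and both have mean $f(0)$, the
left-hand side of \eqref{couple} is at least $(1-\gamma)V$.

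For the right-hand side, set $b=1/(1+\gamma)$. We use in turn \eqref{dom},
H\"older's inequality with \eqref{bonami}, and the bound $D^i\leq2$ with
\eqref{ED}, to get
\[
   E\bigl[D^iJ_i(Y)\bigr]=E\bigl[D^iJ_i(\gamma W)\bigr]
   \leq\|D^i\|_{1+\gamma}\;I_i(f)^b
   \leq2\left(\frac{\delta_iI_i(f)}{4\gamma}\right)^{b}.
\]
By \eqref{Idelta} we have $\sum_i(\delta_iI_i(f))^{1/2}\leq C$, and so a second
use of H\"older's inequality gives
\[
   \sum_i\bigl(\delta_iI_i(f)\bigr)^b\leq S^{2b-1}C^{2-2b}
   =\bigl(S^{1-\gamma}C^{2\gamma}\bigr)^b.
\]
Thus \eqref{couple} tells us that
$(1-\gamma)V\leq2\,(S^{1-\gamma}C^{2\gamma}/4\gamma)^b$, which rearranges to
\[
   \left(\frac SV\right)^{1-\gamma}\geq
   2\gamma\;(1-\gamma)^{1+\gamma}\,2^{-\gamma}\left(\frac VC\right)^{2\gamma}.
\]
Here $(V/C)^{2\gamma}=e^{4\gamma-1}$ by the choice of $\gamma$, and
$(1-\gamma)^{1+\gamma}2^{-\gamma}\geq e^{-4\gamma}$ because $\gamma\leq\frac14$.
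The right-hand side is therefore at least $2\gamma/e=1/(e\ell)$. Finally,
$e\ell\leq2^{2\ell-1}$ for $\ell\geq2$, so
\[
   \frac VS\leq(e\ell)^{1/(1-\gamma)}=e\ell\,(e\ell)^{1/(2\ell-1)}
   \leq2e\ell\leq6\ell.
\]

\medskip\noindent
(ii) We repeat the construction of Proposition \ref{prop2} with $c(x)=x^2$,
this time shortening the probes as the ratio falls. Fix $k\geq4$, and let
$h=2^{-k}$ and $q=(h/32)^8$. Suppose that $u=v\geq h$. Then $\alpha=\half$,
$\rho=v$ and $qc^*\leq v^2$, while \eqref{thetadef} gives $\theta\leq h/4\leq
v/4$. Since $(1+v/4)(1+v/2)\leq1+v$, one application of Proposition
\ref{prop1} changes the ratio $r$ to a ratio $r'\leq(r+2v^2)/(1+v/2)$.
Equivalently,
\[
   r'-4v\leq\frac{r-4v}{1+v/2}.
\]
Because $(1+v/2)^{4/v}\geq3$, a ratio which is at most $16v$ is brought down to
at most $8v$ by $4/v$ applications.

We start from the AND of $\log_2(1/q)$ bits, for which $r=1$ by \eqref{start},
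and carry this out for $v=2^{-4},2^{-5},\ldots,2^{-k}$ in succession. We finish
by raising the variance as in Proposition \ref{prop2}. All the moves can be made
with steps $\pm h$, and by changing signs we may take the function to be
monotone. The result is
\[
   V\geq\half,\qquad V\geq2^{k-3}S.
\]
Proposition \ref{prop1} has been applied fewer than $2^{k+3}$ times. Each
application multiplies the number of bits by at most $q^{-2}$, and the initial
AND and the final OR each account for another factor of at most $q^{-2}$. So the
number of bits is at most $n_k$, where
\[
   \log_2n_k=16(k+5)(2^{k+3}+2).
\]
Given a large $n$, take the largest $k$ with $n_k\leq n$, and make up the number
with bits on which the function does not depend. Then $2^k$ is at least a
constant multiple of $\log n/\log\log n$, which proves \eqref{lower}.

\hfill$\square$

\vskip 0.2 in
The principal uses of \eqref{osss} in \cite{OSSS} now carry over, with the loss
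of a logarithm. From \eqref{upper}, a function which can be determined at cost
$C$ has an influential bit:
\begin{equation}
   \max_iI_i(f)\geq\frac{V}{6C\,\{2+\log(C/V)\}}.
\label{maxinf}
\end{equation}
Suppose further that $f$ is monotone increasing, and invariant under a transitive
group of permutations of the bits. Monotonicity gives
$I_i(f)=E[f(\xi)\xi_i]=E[f(X)X^i]$, with $\xi$ as in the last proof. The $X^i$
are centred and uncorrelated, so the Cauchy--Schwarz argument of O'Donnell \&
Servedio \cite{OS} shows that $\sum_iI_i(f)\leq\sqrt{VC}$. All the influences
being equal, \eqref{maxinf} leads to
\[
   C\geq\left(\frac{n\sqrt V}{6\,\{2+\log(n/V)\}}\right)^{2/3}.
\]
Thus if the variance is bounded away from zero, {\em no query process can
determine a monotone transitive function at a cost of smaller order than
$(n/\log n)^{2/3}$}. The general revealment bound of \cite{G} gives order
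$n^{1/2}$ here.

\medskip\noindent
{\sc Remarks.} (i) We do not know whether the factor $\log\log n$ which
separates \eqref{upper} from \eqref{lower} can be removed.

\medskip\noindent
(ii) The widest class of algorithms in \cite{G} requires only that every
multilinear function of $X_t$ be a martingale. Its continuous members are our
query processes, but it also allows several coordinates to jump together. Our
examples are axis-aligned, so the negative answer to Gross's question applies to
that class as well. The inequalities \eqref{L1} and \eqref{upper} are not
claimed for processes with simultaneous jumps.

\begin{thebibliography}{99}

\bibitem{BB}
S.~Ben-David and E.~Blais.
\newblock A tight composition theorem for the randomized query complexity of
partial functions.
\newblock In {\em Proceedings of the 61st IEEE Symposium on Foundations of
Computer Science}, pages 240--246, 2020.

\bibitem{Bo}
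A.~Bonami.
\newblock \'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
\newblock {\em Annales de l'Institut Fourier}, 20:335--402, 1970.

\bibitem{DRT}
H.~Duminil-Copin, A.~Raoufi, and V.~Tassion.
\newblock Sharp phase transition for random-cluster and Potts models via
decision trees.
\newblock {\em Annals of Mathematics}, 189:75--99, 2019.

\bibitem{G}
R.~Gross.
\newblock Noise sensitivity from fractional query algorithms and the
axis-aligned Laplacian.
\newblock arXiv:2201.10350, 2022.

\bibitem{JWW}
S.~Jacka, J.~Warren, and P.~Windridge.
\newblock Minimizing the time to a decision.
\newblock {\em Annals of Applied Probability}, 21:1795--1826, 2011.

\bibitem{KKL}
J.~Kahn, G.~Kalai, and N.~Linial.
\newblock The influence of variables on Boolean functions.
\newblock In {\em Proceedings of the 29th IEEE Symposium on Foundations of
Computer Science}, pages 68--80, 1988.

\bibitem{KS}
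L.~K\"ohler-Schindler and J.~E. Steif.
\newblock A study of distributional complexity measures for Boolean functions.
\newblock arXiv:2408.12995, 2024.

\bibitem{OD}
R.~O'Donnell.
\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge University Press, 2014.

\bibitem{OSSS}
R.~O'Donnell, M.~Saks, O.~Schramm, and R.~A. Servedio.
\newblock Every decision tree has an influential variable.
\newblock In {\em Proceedings of the 46th IEEE Symposium on Foundations of
Computer Science}, pages 31--39, 2005.

\bibitem{OS}
R.~O'Donnell and R.~A. Servedio.
\newblock Learning monotone decision trees in polynomial time.
\newblock {\em SIAM Journal on Computing}, 37:827--844, 2007.

\bibitem{SS}
O.~Schramm and J.~E. Steif.
\newblock Quantitative noise sensitivity and exceptional times for percolation.
\newblock {\em Annals of Mathematics}, 171:619--672, 2010.

\end{thebibliography}

\end{document}
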